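\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remarks}{Remarks}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\title{\bf Dynamical entropy of discretized classical systems:\\
the exact breaking time and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how long the Coherent State entropy of a discretized
system follows the Kolmogorov--Sinai entropy, and what it does afterwards. Let a
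$C^2$ area--preserving diffeomorphism of the $2$--torus be approximated, with
error $N^{-1+o(1)}$, by any permutation of the $N\times N$ lattice. Then $n$
measurements with a generating partition have entropy
$\int\min\{n\xi(x),2\log N\}\ud\mu+o(n)$, where $\xi$ is the Lyapunov exponent.
No relation between $n$ and $N$ is assumed. For automorphisms of the $d$--torus
we find a similar law, with one term for each irreducible factor of the
characteristic polynomial. For hyperbolic automorphisms of the $2$--torus, the
optimal constant in the logarithmic breaking time is $2/\xi$ for every
non--trivial measurable partition. For general $C^1$ conservative maps we prove
two--sided bounds and show that both can be attained.\\[2ex]
{\it Short Title}: Exact breaking time for discretized systems\\[1ex]
Mathematics Subject Classification 2020: 37A35; 37D20, 37M25, 81Q50, 81R30
\end{abstract}

\tableofcontents

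\section{Introduction}

A chaotic map produces information at a steady rate. If one records which cell
of a finite partition a trajectory visits, the entropy of the first $n$ records
grows linearly, and the supremum of the possible rates is the Kolmogorov--Sinai
(KS) entropy. A system with finitely many states cannot keep this up. When the
phase--space is replaced by a lattice of spacing $1/N$, chaos survives only as a
transient. Its duration is called the \emph{breaking time}, as in quantum
mechanics, where $\hbar$ takes the place of $1/N$.

The analogy suggests measuring the transient with quantum dynamical entropies,
such as the Coherent State (CS) entropy of S\l omczy\'nski and
\.Zyczkowski~\cite{SZ} or the ALF entropy of Alicki and Fannes~\cite{AF}.
Following work on quantized maps~\cite{BCDFV}, Cappellini~\cite{Cap} studied
the CS entropy $S_N(\E,n)$ of a matrix of $\mathrm{SL}_2(\Z)$ acting on the
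lattice, and compared it with the classical entropy $S_\mu(\E,n)$ of the same
partition $\E$. Theorem~3 of that paper states that, for some $\alpha$,
\begin{equation}\label{old}
\lim_{\substack{n,N\to\infty\\ n<\alpha\log N}}
\frac1n\,\bigl|S_N(\E,n)-S_\mu(\E,n)\bigr|=0 .
\end{equation}
The constant is left undetermined. It comes from asking that an error on
individual probabilities, multiplied by the number of possible records, tend to
zero. It therefore depends on the partition, and the argument needs that error
to decay as a power of $N$. Later times are not treated.

Numerical and heuristic work indicates what to expect. Benatti, Cappellini and
Zertuche~\cite{BCZ} observed a crossover of the ALF entropy when the $N^2$
lattice sites are exhausted. Saturation after a logarithmic time is also
discussed in~\cite{FVMP,FPV}. Approximation by lattice permutations goes back to
Lax~\cite{Lax}, and~\cite{Gui} surveys later work on discretizations. We are not
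aware of a proof of the sharp constant in~\eqref{old}, or of the law that holds
after the breaking time.

We first treat all volume--preserving $C^1$ diffeomorphisms of the $d$--torus,
all their discretizations and all finite measurable partitions. We bound
$S_N(\E,n)$ from above and below, with no constraint linking $n$ to $N$
(Theorem~\ref{bounds}). For $C^2$ maps of the $2$--torus and generating
partitions the bounds coincide: each ergodic component produces entropy at its
own rate until it has produced $2\log N$, and then stops. In any dimension,
every map has discretizations that attain the upper bound for all partitions at
once (Theorem~\ref{best}).

We then turn to toral automorphisms acting exactly on the lattice. Here each
irreducible factor of the characteristic polynomial saturates at its own time
(Theorem~\ref{linear}). For the hyperbolic maps of~\cite{Cap}, with Lyapunov
exponent $\xi$, and for every non--trivial partition, \eqref{old} holds if and
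only if $\alpha\le2/\xi$ (Theorem~\ref{cat}). This is twice the time scale on
which~\cite{Cap} proves convergence of the dynamics. For generating Markov
partitions the transition takes a bounded number of steps.

Several ideas are borrowed. Doubling a logarithmic time by evolving in both
directions is familiar in semi--classical analysis~\cite{FND,AN}. Comparing
entropies symbol by symbol is standard in information theory~\cite{Gray}. Our
optimal discretizations combine Lax's matching argument with sampling in the
spirit of Ornstein and Weiss~\cite{OW}. Entropy bounds from the separation of
rational points appear for instance in~\cite{DS}, and the arithmetic of
eigendirections is used in~\cite{Katz,FW}. The lattices with short periods are
those known from~\cite{DF,FND}.

\section{Conservative Systems and their discretization}

Let $\mu$ be the Lebesgue measure on $\T^d=\mathbb R^d/\Z^d$, and let $\dist$ be
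the distance induced by the maximum norm. Throughout, $T$ is a $C^1$
diffeomorphism of $\T^d$ preserving $\mu$, not necessarily ergodic, and
$\Lambda\ge2$ is a Lipschitz constant for $T$ and $T^{-1}$. By the subadditive
ergodic theorem~\cite{Wal}, the maximal exponents
\[
\xi_\pm(x):=\lim_{m\to\infty}\frac1m\log\|\nabla T^{\pm m}(x)\|
\]
exist almost everywhere and in $L^1$, and are invariant. Since
$|\det\nabla T|=1$, we have $\|\nabla T^{\pm m}\|\ge1$ and
$0\le\xi_\pm\le\log\Lambda$. We put
\[
\tau(x):=\frac1{\xi_+(x)}+\frac1{\xi_-(x)}\in(0,\infty].
\]
For $d=2$ the two exponents have a common value $\xi(x)$, and $\tau=2/\xi$.

Partitions are always finite and measurable. If $\E=\{E_1,\dots,E_D\}$, we write
$\E(x)$ for the label of the atom containing $x$.

\subsection{Lattice States}

Let $L_N:=(N^{-1}\Z^d)/\Z^d$ and $Q_N:=[-\frac1{2N},\frac1{2N})^d$. The points
of $L_N$ label an orthonormal basis $\{|\ell\rangle\}$ of a Hilbert space of
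dimension $N^d$. We use the states of~\cite{BC,Cap}.

\begin{definition}[Lattice States]
For $x\in\T^d$, set $|C_N(x)\rangle:=|\ell\rangle$, where $\ell$ is the unique
lattice point with $x\in\ell+Q_N$.
\end{definition}

\subsection{Discrete dynamics}

An automorphism of the algebra of diagonal matrices is a permutation of $L_N$.
We only ask that it be close to $T$.

\begin{definition}[Discretizations]
A \emph{discretization} of $T$ is a sequence of permutations $\sigma=\sigma_N$
of $L_N$ such that
\[
\varepsilon_N:=\frac1N+\max_{\ell\in L_N}\dist(\sigma\ell,T\ell)=N^{-1+o(1)} .
\]
Its unitary evolution operator is $W_N|\ell\rangle:=|\sigma^{-1}\ell\rangle$.
\end{definition}

\begin{remarks}\
\begin{itemize}
\item[i.] Every $T$ has discretizations with $\varepsilon_N=O(1/N)$, by Lax's
argument~\cite{Lax}.
\item[ii.] A matrix $T\in\mathrm{GL}_d(\Z)$ permutes $L_N$. We call this its
\emph{exact} discretization. For $T\in\mathrm{SL}_2(\Z)$ it is the one
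of~\cite{Cap}.
\end{itemize}
\end{remarks}

\section{Continuous limit in both directions of time}

\subsection{The measured trajectory}

The following process will turn out to describe the outcomes of repeated
measurements with Lattice States.

\begin{definition}
Let $X$ be uniform on $L_N$, and let $U_j$, $j\in\Z$, be uniform on $Q_N$, all
independent. The \emph{measured trajectory} is $Z_j:=\sigma^jX+U_j$.
\end{definition}

As $\sigma$ is a permutation, this process is stationary and each $Z_j$ has law
$\mu$. Put $\delta_N:=\Lambda^2\varepsilon_N$. The triangle inequality gives
$\dist(Z_{j+1},TZ_j)\le\Lambda\varepsilon_N$, hence also
$\dist(Z_{j-1},T^{-1}Z_j)\le\delta_N$. By iteration,
\begin{equation}\label{crude}
\dist(Z_{i+j},T^jZ_i)\le\Lambda^{|j|}\delta_N\qquad(i,j\in\Z).
\end{equation}
The next lemma turns closeness of points into equality of labels, without any
regularity of the atoms.

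\begin{lemma}\label{lusin}
For every partition $\E$ there is a non--decreasing function $\omega_\E$, with
$\omega_\E(\delta)\to0$ as $\delta\to0$, such that
\[
\Prob\bigl(\E(Z)\ne\E(Z'),\ \dist(Z,Z')\le\delta\bigr)\le\omega_\E(\delta)
\]
for any two random points $Z,Z'$ whose laws are bounded by $2\mu$.
\end{lemma}

\begin{proof}
Define $\omega_\E(\delta)$ as the supremum of these probabilities. Given
$\eta>0$, choose compact sets $K_i\subset E_i$ whose union has measure at least
$1-\eta$. If $\delta$ is smaller than their mutual distances, the event forces
$Z$ or $Z'$ to lie outside the union. Thus $\omega_\E(\delta)\le4\eta$.
\end{proof}

\subsection{Two--sided dynamical localization}

With high probability, the measured trajectory follows a true one over a window
of length almost $\tau\log N$.

\begin{theorem}\label{local}
For every $\theta>0$ there is $\kappa>0$ such that, with probability tending to
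one as $N\to\infty$,
\[
\dist(Z_j,T^jZ_0)\le N^{-\kappa}\quad\text{whenever}\quad
-\frac{\log N}{\xi_-(Z_0)+\theta}\le j\le\frac{\log N}{\xi_+(Z_0)+\theta}.
\]
\end{theorem}

\begin{proof}
We treat $j\ge0$; for $j\le0$ replace $T$ by $T^{-1}$. Put
$\kappa:=\theta/(4\log\Lambda+4\theta)$ and fix $\eta>0$.

For $m\ge1$ let $\psi:=1+\log\|\nabla T^m\|\ge1$, and let $\bar\psi$ be the
Birkhoff limit of $\psi/m$ under $T^m$. Since $\xi_+$ is invariant,
$\|\bar\psi-\xi_+\|_1\le\|\psi/m-\xi_+\|_1$, which tends to zero as
$m\to\infty$. Fix $m$ so that $\bar\psi<\xi_++\theta/2$ outside a set of measure
$\eta$. Then fix $C$ so that
\[
B:=\Bigl\{x:\ \sum_{i<k}\psi(T^{im}x)\le C+km\bigl(\xi_+(x)+\theta/2\bigr)
\text{ for all }k\ge0\Bigr\}
\]
has measure at least $1-2\eta$. By uniform continuity of $\nabla T^m$, there is
$r>0$ such that $\dist(T^my,T^my')\le e^{\psi(y)}\dist(y,y')$ whenever
$\dist(y,y')\le r$.

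Let $e_k:=\dist(Z_{km},T^{km}Z_0)$, so $e_0=0$. If $e_k\le r$,
then~\eqref{crude} gives
$e_{k+1}\le e^{\psi(T^{km}Z_0)}e_k+\Lambda^m\delta_N$. Hence, as long as
$e_0,\dots,e_{k-1}\le r$,
\[
e_k\le k\Lambda^m\delta_N\exp\sum_{i<k}\psi(T^{im}Z_0).
\]
If $Z_0\in B$ and $km\le\log N/(\xi_+(Z_0)+\theta)$, the right--hand side is at
most
\[
\theta^{-1}(\log N)\,\Lambda^m\delta_N\,e^CN^{1-2\kappa}=N^{-2\kappa+o(1)} .
\]
For large $N$ this is below $r$, so by induction the bound holds for all such
$k$. Between times $km$ and $(k+1)m$ the distance is at most
$\Lambda^m(e_k+\delta_N)\le N^{-\kappa}$. As $\kappa$ does not depend on $\eta$,
the theorem follows.
\end{proof}

Invariant sets of $T$ need not be invariant for the discrete dynamics. They are
nevertheless respected on every logarithmic time scale.

\begin{proposition}\label{stay}
Let $\G=\{G_a\}$ be a partition into $T$--invariant sets of positive measure,
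and put $\Prob_a:=\Prob(\,\cdot\mid Z_0\in G_a)$. Fix $b>0$. Under $\Prob_a$,
the laws of $(Z_j)_{j\in\Z}$ and $(Z_{t+j})_{j\in\Z}$ are at total variation
distance $o(1)$ as $N\to\infty$, uniformly in $|t|\le b\log N$.
\end{proposition}

\begin{proof}
We have $\G(T^tZ_0)=\G(Z_0)$ almost surely. For $|t|\le\log N/(2\log\Lambda)$,
Lemma~\ref{lusin} and~\eqref{crude} therefore give
\[
\Prob\bigl(\G(Z_t)\ne\G(Z_0)\bigr)\le\omega_\G(N^{1/2}\delta_N)=o(1).
\]
Any $|t|\le b\log N$ is a sum of a bounded number of such times. By
stationarity, the probability is $o(1)$ on this whole range. Conditioning on
$Z_0\in G_a$ thus differs by $o(1)$ in total variation from conditioning on
$Z_t\in G_a$. Under the latter conditioning, $(Z_{t+j})_j$ has exactly the law
that $(Z_j)_j$ has under $\Prob_a$.
\end{proof}

\section{Dynamical Entropy of Discretized Maps}

From now on $o(n)$ denotes a quantity whose ratio to $n$ tends to zero when $n$
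and $N$ both tend to infinity, \emph{in any manner}. It may depend on $T$, on
the discretization and on the partitions involved. To prove such an estimate it
suffices to consider sequences along which $n/\log N$ has a limit in
$[0,\infty]$.

\subsection{The classical entropy and its ergodic components}\label{KS}

Let $S_\mu(\E,n)$ be the Shannon entropy of $\E^n:=\bigvee_{j<n}T^{-j}\E$, and
put
\[
h(\E):=\lim_n\frac{S_\mu(\E,n)}n=\inf_n\frac{S_\mu(\E,n)}n,\qquad
h(T):=\sup_\E h(\E).
\]
The \emph{defect} $\Delta(\E):=h(T)-h(\E)$ vanishes for generating partitions.
Let $\mu_x$ be the ergodic component of $x$, and let $h_x(\E)\in[0,\log D]$ be
the entropy rate of $\E$ under $\mu_x$. We use the following known facts.

\begin{itemize}
\item[(a)] If $G$ is invariant and $\mu_G:=\mu(\,\cdot\mid G)$, the entropy rate
of $\E$ under $\mu_G$ is $\int h_x(\E)\ud\mu_G$. Moreover
$-\frac1n\log\mu(\E^n[x])\to h_x(\E)$ in $L^1$, where $\E^n[x]$ is the atom
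containing $x$~\cite{Gray}.
\item[(b)] The entropy of $\mu_x$ is at most the sum of its positive Lyapunov
exponents~\cite{Rue}. Applied to $T$ and $T^{-1}$, this gives
$h_x(\E)\tau(x)\le d$ where $\tau$ is finite, and $h_x(\E)=0$ elsewhere.
\item[(c)] If $d=2$ and $T$ is $C^2$, then $h(T)=\int\xi\ud\mu$~\cite{Pes}.
\end{itemize}

We write $H$ for the Shannon entropy of random variables and $H_2$ for the
binary entropy function. The function
$\varphi(p):=H_2(\min\{p,\frac12\})+p\log D$ is concave, non--decreasing, and
tends to zero with $p$. For two random words $V,V'$ of length $n$ on $D$
letters, Fano's inequality~\cite{Gray}, applied to each letter, gives
\begin{equation}\label{fano}
H(V\mid V')\le\sum_j\varphi\bigl(\Prob(V_j\ne V'_j)\bigr).
\end{equation}
The same sum bounds $|H(V)-H(V')|$, also when both entropies are conditioned on
a further variable. In particular, two laws at total variation distance $p$ have
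entropies within $n\varphi(p)$ of each other.

\subsection{The CS entropy}

For the tracial initial state, the CS probability of the record
$\boldsymbol i=(i_0,\dots,i_{n-1})$ is~\cite{SZ,Cap}
\[
\mathcal P_{\boldsymbol i}:=N^{d(n-1)}\int_{E_{i_0}}\!\!\cdots\int_{E_{i_{n-1}}}
\prod_{j=1}^{n-1}\bigl|\langle C_N(x_j)|W_N|C_N(x_{j-1})\rangle\bigr|^2
\prod_{j=0}^{n-1}\mu(\mathrm dx_j),
\]
and $S_N(\E,n):=-\sum_{\boldsymbol i}\mathcal P_{\boldsymbol i}\log
\mathcal P_{\boldsymbol i}$. Put $Y_j:=\E(Z_j)$ and $Y^n:=(Y_0,\dots,Y_{n-1})$.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item[1)] $S_N(\E,n)=H(Y^n)$. In particular
$0\le S_N(\E,n+1)-S_N(\E,n)\le\log D$.
\item[2)] Let $\zeta$ be a function on $L_N$ such that
$\zeta(\ell)=\zeta(\ell')$ implies $\dist(\sigma^j\ell,\sigma^j\ell')\le\delta$
for $0\le j<n$. Then
\[
H\bigl(Y^n\mid\zeta(X)\bigr)\le n\,\varphi\bigl(\omega_\E(\delta+1/N)\bigr).
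\]
In particular $H(Y^n\mid X)=o(n)$ and $S_N(\E,n)\le d\log N+o(n)$.
\item[3)] For any two partitions,
\[
S_N(\E\vee\F,n)-S_N(\E,n)\le n\bigl[h(\E\vee\F)-h(\E)\bigr]+o(n).
\]
In particular $S_N(\F,n)\le nh(\F)+o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $w_i(\ell):=N^d\mu\bigl(E_i\cap(\ell+Q_N)\bigr)$. The matrix elements of
$W_N$ are Kronecker deltas, so
\[
\mathcal P_{\boldsymbol i}=N^{-d}\sum_{\ell\in L_N}\prod_{j=0}^{n-1}
w_{i_j}(\sigma^{-j}\ell).
\]
This is the law of $(Y_0,Y_{-1},\dots,Y_{1-n})$, whose entropy is $H(Y^n)$ by
stationarity.

2) Take a second copy $(Z'_j)$ of the measured trajectory, with the same value
of $\zeta(X)$ and conditionally independent of the first given that value. Let
$Y'^n$ be its record. Then
\[
H(Y^n\mid\zeta(X))=H(Y^n\mid\zeta(X),Y'^n)\le H(Y^n\mid Y'^n).
\]
Since $\dist(Z_j,Z'_j)\le\delta+1/N$, Lemma~\ref{lusin} and~\eqref{fano} apply.
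For the last assertions take $\zeta(\ell)=\ell$ and $\delta=0$.

3) The left--hand side is the conditional entropy of the $\F$--record given the
$\E$--record. Cutting both into blocks of length $m$ bounds it by
\[
\frac nm\bigl[S_N(\E\vee\F,m)-S_N(\E,m)\bigr]+m\log|\F| .
\]
For fixed $m$, the bracket tends to $S_\mu(\E\vee\F,m)-S_\mu(\E,m)$,
by~\eqref{crude}, Lemma~\ref{lusin} and~\eqref{fano}. Now let $m\to\infty$. For
the last assertion take $\E$ trivial.
\end{proof}

\begin{remarks}\
\begin{itemize}
\item[i.] Taking $T$ and $\sigma$ to be the identity in 3) shows that the
measurement part of the CS entropy is $o(n)$ at all times.
\item[ii.] Consider the partition of unity
$y_i=\sum_\ell w_i(\ell)^{1/2}|\ell\rangle\langle\ell|$. Its $n$--step ALF
entropy~\cite{AF} is the von Neumann entropy of
$N^{-d}\sum_\ell|v_\ell\rangle\langle v_\ell|$, where
$v_\ell(\boldsymbol i)=\prod_jw_{i_j}(\sigma^j\ell)^{1/2}$. This is at most the
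entropy $H(Y^n)$ of the diagonal. By Holevo's bound~\cite{Hol} it is at least
$H(Y^n)-H(Y^n\mid X)$. Hence every statement below with error $o(n)$ also holds
for this ALF entropy.
\end{itemize}
\end{remarks}

\subsection{Bounds valid for every discretization}

\begin{definition}
The \emph{lower} and \emph{upper profiles} of $\E$ are
\begin{align*}
\Psi_-(\E,n,N)&:=\int h_x(\E)\min\{n,\tau(x)\log N\}\ud\mu(x),\\
\Psi_+(\E,n,N)&:=\int\min\{n\,h_x(\E),\,d\log N\}\ud\mu(x).
\end{align*}
\end{definition}

In $\Psi_-$ an ergodic component stops contributing when its localization window
ends. In $\Psi_+$ it stops when it has used all the information that a lattice
point can carry. By (b), $\Psi_-\le\Psi_+$.

\begin{theorem}\label{bounds}
For every volume--preserving $C^1$ diffeomorphism of $\T^d$, every
discretization and every partition $\E$,
\[
\Psi_-(\E,n,N)-o(n)\le S_N(\E,n)\le\Psi_+(\E,n,N)+o(n).
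\]
\end{theorem}

\begin{proof}
Let $n/\log N\to s\in[0,\infty]$. If $s=\infty$, all three quantities are $o(n)$
by Lemma~\ref{basic}.2. Assume that $s<\infty$.

Fix $\theta>0$. Choose a partition $\G=\{G_a\}$ into invariant sets of positive
measure, on each of which $\xi_+$, $\xi_-$ and $h_x(\E)$ vary by at most
$\theta$, up to null sets. Put $\mu_a:=\mu(\,\cdot\mid G_a)$ and
$\bar h_a:=\int h_x(\E)\ud\mu_a$, and write $H_a$ for entropy under $\Prob_a$.
Conditioning on $\G(Z_0)$ changes the entropy by at most $\log|\G|$, so
\begin{equation}\label{split}
S_N(\E,n)=\sum_a\mu(G_a)\,H_a(Y^n)+o(n).
\end{equation}

\smallskip\noindent\textbf{Upper bound.}
We have $\sum_a\mu(G_a)H_a(Y^n\mid X)\le H(Y^n\mid X)=o(n)$. Hence
$H_a(Y^n)\le d\log N+o(n)$ for each $a$.

Next fix $m$. By~\eqref{crude} and Lemma~\ref{lusin}, the law of $Y^m$ under
$\Prob_a$ converges to the classical law of $m$ labels under $\mu_a$. By
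Proposition~\ref{stay}, the same holds uniformly for all blocks of length $m$ in
$Y^n$. Subadditivity gives
\[
H_a(Y^n)\le\frac nm\bigl(S_{\mu_a}(\E,m)+o(1)\bigr)+m\log D .
\]
Letting $m\to\infty$ and using (a), we get $H_a(Y^n)\le n\bar h_a+o(n)$.
By~\eqref{split},
\[
S_N(\E,n)\le\sum_a\mu(G_a)\min\{n\bar h_a,d\log N\}+o(n)\le\Psi_++\theta n+o(n),
\]
and $\theta$ is arbitrary.

\smallskip\noindent\textbf{Lower bound.}
Let $\xi_{\pm,a}$ be the essential supremum of $\xi_\pm$ on $G_a$, and put
$\tau_a:=(\xi_{+,a}+\theta)^{-1}+(\xi_{-,a}+\theta)^{-1}$. Choose an interval of
integers
\[
J_a\subset\Bigl[-\frac{\log N}{\xi_{-,a}+\theta},\frac{\log N}{\xi_{+,a}+\theta}\Bigr],
\qquad \min\{n,\tau_a\log N\}-1\le|J_a|\le n .
\]
By Theorem~\ref{local} and Lemma~\ref{lusin},
$\Prob_a\bigl(Y_j\ne\E(T^jZ_0)\bigr)=o(1)$ uniformly in $j\in J_a$. Under
$\Prob_a$ the point $Z_0$ has the invariant law $\mu_a$. So~\eqref{fano} yields
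\[
H_a\bigl((Y_j)_{j\in J_a}\bigr)\ge S_{\mu_a}(\E,|J_a|)-o(n)\ge|J_a|\,\bar h_a-o(n).
\]
By Proposition~\ref{stay}, translating $J_a$ so that it starts at $0$ changes the
left--hand side by $o(n)$. The translated block is part of $Y^n$. Thus
$H_a(Y^n)\ge\bar h_a\min\{n,\tau_a\log N\}-o(n)$.

On $G_a$ we have
$\tau_a\ge\tau_\theta:=(\xi_++2\theta)^{-1}+(\xi_-+2\theta)^{-1}$.
From~\eqref{split},
\[
\liminf\frac{S_N(\E,n)}n\ge\int h_x(\E)\min\{1,\tau_\theta(x)/s\}\ud\mu ,
\]
where the minimum is $1$ if $s=0$. As $\theta\downarrow0$, the integral increases
to $\int h_x(\E)\min\{1,\tau/s\}\ud\mu=\lim\Psi_-/n$.
\end{proof}

\begin{corollary}\label{surface}
The following hold for every discretization and every partition.
\begin{enumerate}
\item[1)] The limit~\eqref{old} holds for every finite
$\alpha\le\operatorname{ess\,inf}\tau$.
\item[2)] If $d=2$ and $T$ is $C^2$, then
\[
\Bigl|S_N(\E,n)-\int\min\{n\,\xi(x),2\log N\}\ud\mu\Bigr|\le n\Delta(\E)+o(n).
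\]
In particular the difference is $o(n)$ when $\E$ is generating.
\end{enumerate}
\end{corollary}

\begin{proof}
1) In this range $\Psi_-=nh(\E)\ge\Psi_+$, while $S_\mu(\E,n)=nh(\E)+o(n)$.

2) By (b) and (c), the function $\xi(x)-h_x(\E)$ is non--negative and has
integral $\Delta(\E)$. Replacing $h_x(\E)$ by $\xi(x)$ therefore changes each
profile by at most $n\Delta(\E)$. It turns both into
$\int\min\{n\xi,2\log N\}\ud\mu$.
\end{proof}

\subsection{Discretizations that reach the upper profile}

The profiles can differ when $d>2$, or when $\Delta(\E)>0$. The upper one is
always attainable.

\begin{theorem}\label{best}
Every volume--preserving $C^1$ diffeomorphism of $\T^d$ has a discretization
with $\varepsilon_N=O(N^{-1}\log^6N)$ such that, for every partition $\E$,
\[
S_N(\E,n)=\Psi_+(\E,n,N)+o(n).
\]
\end{theorem}

For ergodic $T$ this reads $S_N(\E,n)=\min\{nh(\E),d\log N\}+o(n)$. The
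correspondence then lasts until time $d\log N/h(\E)$, which no permutation can
improve.

The idea is to fill almost all of the lattice with independent pieces of true
orbits. This is done by the next proposition, proved in Appendix~\ref{appA}.

\begin{proposition}\label{fill}
For large $N$, put $L:=\lceil\log^2N\rceil$ and
$K:=\lfloor(1-1/\log N)N^d/L\rfloor$. Let $\boldsymbol x=(x_1,\dots,x_K)$ be
independent points of law $\mu$. There are $r_N=O(N^{-1}\log^6N)$ and a
permutation $\sigma$ of $L_N$, depending measurably on $\boldsymbol x$, such
that:
\begin{enumerate}
\item[1)] $\dist(\sigma\ell,T\ell)\le r_N$ for every $\boldsymbol x$ and every
$\ell$;
\item[2)] on an event $\Omega$ of probability $1-o(1)$, there are distinct
lattice points $\ell_{k,t}$, $1\le k\le K$, $0\le t<L$, with
$\dist(\ell_{k,t},T^tx_k)\le r_N$, and with $\sigma\ell_{k,t}=\ell_{k,t+1}$ for
$t<L-1$.
\end{enumerate}
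\end{proposition}

\begin{proof}[Proof of Theorem~\ref{best}]
First fix $\E$ and $q>0$. Let $n=\lceil q\log N\rceil$, and use the random
permutation of Proposition~\ref{fill}.

\smallskip\noindent\textbf{1) Entropy of the sample.}
For $0\le t\le L-n$, the $K$ words $V^{k,t}:=(\E(T^{t+j}x_k))_{j<n}$ are
independent and have the classical law, which we call $p$. Let $\nu_t$ be their
empirical distribution. Given $V^{1,t}$, the mean of $\nu_t(V^{1,t})$ is at most
$1/K+p(V^{1,t})$. By symmetry and Jensen's inequality,
\begin{align*}
\Ex H(\nu_t)=-\Ex\log\nu_t(V^{1,t})
&\ge-\Ex\log\bigl(1/K+p(V^{1,t})\bigr)\\
&\ge\int\min\{\log K,-\log\mu(\E^n[x])\}\ud\mu-\log2 .
\end{align*}
Since $\log K=d\log N-o(n)$, fact (a) shows that the last expression is
$\Psi_++o(n)$. Now choose $(k,t)$ uniformly with $t\le L-n$, independently of
everything else, and put $V:=V^{k,t}$. Then
\[
H(V\mid\boldsymbol x)\ge H(V\mid\boldsymbol x,t)\ge\Psi_+-o(n).
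\]

\smallskip\noindent\textbf{2) Transfer to the lattice.}
On $\Omega$ set $X':=\ell_{k,t}$, and off $\Omega$ set $X':=X$. Given
$\boldsymbol x$, the point $X'$ is uniform on a subset of $L_N$ of relative size
at least $K(L-n+1)N^{-d}=1-o(1)$. Put $Y'_j:=\E(\sigma^jX'+U_j)$. By concavity of
entropy,
\[
\Ex\,S_N(\E,n)\ge(1-o(1))\,H(Y'^n\mid\boldsymbol x).
\]
For large $N$ the law of $\sigma^jX'+U_j$ is bounded by $2\mu$, and $T^{t+j}x_k$
has law $\mu$. On $\Omega$ these points are within $r_N+1/N$ of each other. So
\[
\Prob(Y'_j\ne V_j)\le\Prob(\Omega^c)+\omega_\E(r_N+1/N)=o(1).
\]
With~\eqref{fano} we obtain $\Ex\,S_N(\E,n)\ge\Psi_+-o(n)$.

On the other hand $S_N(\E,n)\le\Psi_++o(n)$ uniformly in $\boldsymbol x$. To see
this, apply Theorem~\ref{bounds} to the discretization that takes, for each $N$,
the permutation of largest entropy among those constructed. Therefore
$R_N(\E,q):=|S_N(\E,n)-\Psi_+|/n$ tends to zero in mean.

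\smallskip\noindent\textbf{3) One choice for all partitions and times.}
Enumerate the pairs $(\E_i,q_i)$ in which $q_i>0$ is rational and the atoms of
$\E_i$ are finite, possibly empty, unions of dyadic cubes. The mean of
$\sum_i2^{-i}\min\{1,R_N(\E_i,q_i)\}$ tends to zero. For each large $N$ choose an
$\boldsymbol x$ at which the sum does not exceed its mean. This defines a
discretization with $R_N(\E_i,q_i)\to0$ for every $i$.

Both $S_N$ and $\Psi_+$ are Lipschitz in $n$ with constant $\log D$. The
assertion thus holds for dyadic partitions whenever $n/\log N$ has a limit in
$(0,\infty)$. If the limit is $0$, then eventually $\Psi_-=\Psi_+$. If it is
$\infty$, then $\Psi_+=o(n)$. In these two cases Theorem~\ref{bounds} suffices.

Finally, any $\E$ can be approximated by a dyadic $\E'$ with the same labels, so
that $\beta:=\mu\{\E\ne\E'\}$ is arbitrarily small. By~\eqref{fano}, this changes
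$S_N$ by at most $n\varphi(\beta)$. It changes $\Psi_+$ by at most
\[
n\int|h_x(\E)-h_x(\E')|\ud\mu\le n\int\varphi\bigl(\mu_x\{\E\ne\E'\}\bigr)\ud\mu
\le n\varphi(\beta).\qedhere
\]
\end{proof}

\section{Entropy of Discretized Toral Automorphisms}

In this section $T\in\mathrm{GL}_d(\Z)$ and the discretization is the exact one.

\subsection{The profile in any dimension}

\begin{definition}
Write the characteristic polynomial of $T$ as a product $f_1\cdots f_r$ of monic
polynomials irreducible over $\mathbb Q$, with repetitions. Put
$d_i:=\deg f_i$ and $h_i:=\sum_{f_i(\lambda)=0}\log\max\{1,|\lambda|\}$. The
\emph{arithmetic profile} is
\[
\Phi(n,N):=\sum_{i=1}^r\min\{n\,h_i,\ d_i\log N\}.
\]
\end{definition}

The KS entropy and the topological entropy of a toral automorphism both equal
$\sum_ih_i$~\cite{Wal}. The next theorem needs neither hyperbolicity nor
diagonalizability.

\begin{theorem}\label{linear}
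For every $T\in\mathrm{GL}_d(\Z)$ and every partition $\E$,
\[
\Phi(n,N)-n\Delta(\E)-o(n)\le S_N(\E,n)\le\Phi(n,N)+o(n).
\]
In particular $S_N(\E,n)=\Phi(n,N)+o(n)$ when $\E$ is generating. For
$0<\alpha<\infty$, the limit~\eqref{old} holds for all partitions if and only if
\[
\alpha\le\alpha_*:=\min_i\,d_i/h_i\qquad(d_i/0:=\infty).
\]
\end{theorem}

\begin{remarks}\
\begin{itemize}
\item[i.] For an irreducible polynomial, $\Phi=\min\{nh(T),d\log N\}$. If it is a
cubic whose roots have three different moduli, then $\alpha_*=3/h(T)>\tau$. The
correspondence then outlasts the window of Theorem~\ref{local}.
\item[ii.] For the product of two hyperbolic matrices of $\mathrm{SL}_2(\Z)$ with
exponents $\xi_1>\xi_2$, the slope of $\Phi$ drops at $2\log N/\xi_1$ and again
at $2\log N/\xi_2$. The correspondence then fails before the $N^4$ states are
exhausted.
\item[iii.] The ratios $h_i/d_i$ are the dimensionally averaged entropies of
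Fannjiang and Wo\l owski~\cite{FW}. They showed that the smallest one governs the
dissipation time of a noisy, ergodic, diagonalizable automorphism. Here the
largest one gives the breaking time, and each positive one gives a corner of the
profile.
\end{itemize}
\end{remarks}

The lower bound rests on a count of lattice points, proved in
Appendix~\ref{appB}.

\begin{proposition}\label{count}
There are $\delta_0,C>0$, depending only on $T$, such that for all $n,N\ge1$
\[
\#\{z\in L_N:\ \dist(T^jz,0)\le\delta_0\text{ for }0\le j<n\}
\le C\,N^de^{-\Phi(n,N)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{linear}]
\textbf{Lower bound.} Let $\F$ have atoms of diameter at most $\delta_0/2$, and
let $N\ge2/\delta_0$. If two values of $X$ can produce the same $\F$--record,
their difference is among the points counted in Proposition~\ref{count}. Hence
\[
S_N(\F,n)\ge H(X)-H(X\mid\F\text{--record})\ge\Phi(n,N)-\log C .
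\]
By Lemma~\ref{basic}.3,
\[
S_N(\E,n)\ge S_N(\E\vee\F,n)-n\Delta(\E)-o(n)\ge\Phi(n,N)-n\Delta(\E)-o(n).
\]

\smallskip\noindent\textbf{Upper bound.} Call $f_i$ \emph{saturated} if
$nh_i>d_i\log N$. The primary decomposition gives an invariant splitting
$\mathbb Q^d=V_1\oplus V_2$, where $V_1$ collects the saturated factors and $V_2$
the others. Only finitely many splittings occur, so we may regard this one as
fixed. Let $\T_1,\T_2$ be the corresponding invariant subtori, and let $h'$ be
the sum of the unsaturated $h_i$. Then $\Phi=\dim V_1\log N+nh'$.

Choose an integer $q\ge1$ with
$q\Z^d\subset(V_1\cap\Z^d)\oplus(V_2\cap\Z^d)$. Each $\ell\in L_N$ can be written
as $z_1+z_2$, where $z_2\in\T_2$ and $z_1$ is one of the $(qN)^{\dim V_1}$ points
of $\T_1$ annihilated by $qN$. Fix one such decomposition for each $\ell$.

Fix $\delta>0$. The restriction of $T$ to $\T_2$ has topological entropy $h'$. So
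there is a set of at most $e^{nh'+o(n)}$ points such that every $z_2\in\T_2$
satisfies $\dist(T^jz_2,T^jy)\le\delta$, $0\le j<n$, for some $y=y(z_2)$ in the
set. The function $\zeta(\ell):=(z_1,y(z_2))$ takes at most $e^{\Phi+o(n)}$
values. Lemma~\ref{basic}.2 gives
\[
S_N(\E,n)\le H(\zeta(X))+H(Y^n\mid\zeta(X))
\le\Phi+o(n)+n\,\varphi\bigl(\omega_\E(2\delta+1/N)\bigr),
\]
and $\delta$ is arbitrary.

\smallskip\noindent\textbf{The threshold.} For $n\le\alpha_*\log N$ we have
$\Phi=nh(T)$, so the lower bound reads $S_N(\E,n)\ge nh(\E)-o(n)$. With
Lemma~\ref{basic}.3 this proves~\eqref{old}. If $\alpha>\alpha_*$, let $n/\log N$
tend to a point of $(\alpha_*,\alpha)$. Then eventually $\Phi\le n(h(T)-c)$ for
some $c>0$, and~\eqref{old} fails for every $\E$ with $\Delta(\E)<c$.
\end{proof}

\subsection{The hyperbolic family on the $2$--torus}

In the setting of~\cite{Cap} the threshold is sharp for each partition
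separately, and the error can be estimated without dividing by $n$. Call $\E$
\emph{non--trivial} if at least two atoms have positive measure. Call it
\emph{regular} if the $\delta$--neighbourhood of the boundaries of its atoms has
measure $O(\delta)$.

\begin{theorem}\label{cat}
Let $T\in\mathrm{SL}_2(\Z)$ have an eigenvalue $\lambda$ with $|\lambda|>1$. Put
$\xi:=\log|\lambda|$ and $n_*:=2\log N/\xi$.
\begin{enumerate}
\item[1)] There is a sequence $N_k\to\infty$ along which, for every $\E$,
\[
S_N(\E,n)=h(\E)\min\{n,n_*\}+o(n)=\Psi_-(\E,n,N)+o(n).
\]
\item[2)] For every non--trivial $\E$ and every $\alpha>0$, the
limit~\eqref{old} holds if and only if $\alpha\le2/\xi$.
\item[3)] If $\E$ is regular, there is $C$ such that for $1\le n\le n_*$
\[
|S_N(\E,n)-S_\mu(\E,n)|\le C\,(1+n_*-n)\,e^{-\xi(n_*-n)/2}.
\]
\item[4)] If $\E$ is regular and $S_\mu(\E,n)=n\xi+O(1)$, then, uniformly in
$N\ge2$ and $1\le n\le N/\log N$,
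\[
S_N(\E,n)=\min\{n\xi,\,2\log N\}+O(1).
\]
\end{enumerate}
\end{theorem}

The hypotheses of 4) hold for generating Markov partitions into
parallelograms, whose labels form a stationary Markov chain of entropy rate
$\xi$~\cite{AW}.

\begin{proof}
1) The numbers $p_k:=(\lambda^k-\lambda^{-k})/(\lambda-\lambda^{-1})$ are
integers, and the Cayley--Hamilton theorem gives $T^k=p_kT-p_{k-1}I$. Take
$N=N_k:=|p_k|$. Modulo $N$ we have $T^k\equiv-p_{k-1}I$. Taking determinants
gives $p_{k-1}^2\equiv1$, hence $T^{2k}\equiv I$. Moreover $2k=n_*+O(1)$.

Thus $Z_j$ and $Z_{j\bmod2k}$ lie in the same lattice cell. For $n\ge2k$,
Lemma~\ref{lusin} and~\eqref{fano} give
\[
S_N(\E,n)\le S_N(\E,2k)+n\,\varphi(\omega_\E(1/N)).
\]
With Lemma~\ref{basic}.3 we obtain, for all $n$,
$S_N(\E,n)\le h(\E)\min\{n,n_*\}+o(n)$. Since $T$ is ergodic, the main term is
$\Psi_-$. Theorem~\ref{bounds} gives the opposite inequality.

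2) Sufficiency is Corollary~\ref{surface}.1. The map $T$ is
Bernoulli~\cite{Katz}, so every non--trivial partition has $h(\E)>0$. If
$\alpha>2/\xi$, take $N=N_k$ and let $n/\log N\to s\in(2/\xi,\alpha)$. By 1), the
expression in~\eqref{old} tends to $h(\E)\bigl(1-2/(s\xi)\bigr)>0$.

3) By stationarity we may compute both entropies on an interval of $n$ integers
contained in $[-n/2,n/2]$. The difference $Z_j-T^jZ_0=U_j-T^jU_0$ has norm
$O(\rho_j)$, where
\[
\rho_j:=e^{\xi|j|}/N\le\rho:=e^{-\xi(n_*-n)/2}\le1 .
\]
If $Z_j$ and $T^jZ_0$ have different labels, the segment joining them meets the
boundary of an atom. By regularity this has probability $O(\rho_j)$. Since
$\varphi(p)=O(p\log(e/p))$, inequality~\eqref{fano} bounds the difference of the
entropies by a constant times
\[
\sum_{|j|\le n/2}\rho_j\log(e/\rho_j)=O\bigl(\rho\log(e/\rho)\bigr),
\]
as claimed.

4) For $n\le n_*$ this follows from 3). For $n>n_*$, monotonicity and 3) give
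$S_N(\E,n)\ge S_N(\E,\lfloor n_*\rfloor)\ge2\log N-O(1)$. Regularity gives
$\omega_\E(1/N)=O(1/N)$, so Lemma~\ref{basic}.2 yields
$S_N(\E,n)\le2\log N+O(nN^{-1}\log N)$.
\end{proof}

\section{Conclusions}

For hyperbolic automorphisms of the $2$--torus, the optimal constant
in~\eqref{old} is $2/\xi$, whatever the non--trivial partition. For generating
partitions, the restriction on $n$ can be removed and replaced by a formula for
the entropy at all times. For $C^2$ conservative maps of the $2$--torus this
formula depends only on the distribution of the Lyapunov exponent, and not on the
discretization. For automorphisms in any dimension, acting exactly on the
lattice, it is read off from the factors of the characteristic polynomial.

When $0<h(\E)<h(T)$, the entropy after the breaking time can depend on the
discretization. Indeed, for a hyperbolic automorphism of $\T^2$,
Theorems~\ref{best} and~\ref{cat} realize the upper and the lower profile on the
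same lattices. We have not determined where the exact discretization lies
between the two profiles for such a partition and a typical $N$.

\appendix

\section{Proof of Proposition~\ref{fill}}\label{appA}

Put $\eta:=1/\log N$, $M:=\lceil\log^6N\rceil$ and $R:=2(\Lambda+1)M/N$, with $N$
so large that $R<1/2$. Cut each coordinate circle of $L_N$ into arcs containing
between $M$ and $2M$ points. Products of arcs will be called \emph{blocks}. For a
block $B$, the set $\widetilde B:=B+Q_N$ has measure $|B|N^{-d}$ and diameter at
most $2M/N$.

\medskip\noindent\textbf{1) A flow between blocks.}
Let $x$ have law $\mu$, and let $v$ be independent and uniform on $[-R,R]^d$.
Define
\begin{align*}
F_0(B,B')&:=N^d\,\Prob(x\in\widetilde B,\ Tx\in\widetilde B'),\\
F_1(B,B')&:=N^d\,\Prob(x\in\widetilde B,\ Tx+v\in\widetilde B'),
\end{align*}
and $F:=(1-\eta)F_0+\eta F_1$. All three matrices have row sums $|B|$ and column
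sums $|B'|$. If $F(B,B')>0$, then $\dist(T\ell,\ell')\le2R$ for all $\ell\in B$
and $\ell'\in B'$. We take $r_N:=2R$.

If $F_0(B,B')>0$, every point of $\widetilde B'$ is within $R$ of every point of
$T\widetilde B$. In that case
\begin{equation}\label{slack}
F_1(B,B')=|B|\,\frac{\mu(\widetilde B')}{(2R)^d}\ge cM^d,
\qquad c:=(4\Lambda+4)^{-d}.
\end{equation}

\medskip\noindent\textbf{2) The sample fits under the flow.}
Let $a(B,B')$ be the number of pairs $(k,t)$, $0\le t<L$, with
$T^tx_k\in\widetilde B$ and $T^{t+1}x_k\in\widetilde B'$. Let $\Omega$ be the
event that $a\le F$ entrywise.

If $F_0(B,B')=0$, then $a(B,B')=0$ almost surely. Otherwise $a(B,B')$ is a sum of
$K$ independent variables with values in $[0,L]$. Its mean is
$KLN^{-d}F_0\le(1-\eta)F_0$, so its variance is at most $L(2M)^d$.
By~\eqref{slack}, $F$ exceeds the mean by at least $u:=\eta cM^d$. Bernstein's
inequality gives
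\[
\Prob\bigl(a(B,B')>F(B,B')\bigr)
\le\exp\Bigl(-\frac{u^2}{2L(2M)^d+2Lu/3}\Bigr)\le e^{-c'\log^2N}
\]
for some $c'>0$. There are at most $N^{2d}$ pairs of blocks, so
$\Prob(\Omega)\to1$.

\medskip\noindent\textbf{3) Completion to a permutation.}
On $\Omega$, the row sums show that $\widetilde B$ contains at most $|B|$ of the
points $T^tx_k$, $0\le t<L$. Assign to them distinct lattice points
$\ell_{k,t}\in B$, and set $\sigma\ell_{k,t}:=\ell_{k,t+1}$ for $t<L-1$. Let
$a'(B,B')\le a(B,B')$ count these transitions. Off $\Omega$, assign nothing and
put $a':=0$.

In both cases $F-a'$ is non--negative. Its row sums count the points of each
block that have no image yet, and its column sums count those that have no
preimage yet. These sums are integers. By the integrality of network
flows~\cite{Sch}, there is a non--negative integer matrix with the same row and
column sums that vanishes wherever $F$ does. Match the remaining points according
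to this matrix.

The result is a permutation whose transitions all have $F(B,B')>0$, which gives
1). Statement 2) holds by construction. All choices can be made by a fixed rule
from the list of blocks visited by the sample, so they are measurable.\qed

\section{Proof of Proposition~\ref{count}}\label{appB}

Write $\Gamma_T(\delta)$ for the number of $z\in L_N$ with
$\dist(T^jz,0)\le\delta$ for $0\le j<n$.

\medskip\noindent\textbf{1) Irreducible characteristic polynomial.}
Take $\delta$ with $\delta(1+\|T\|)<1$. For $z$ as above, let
$v_j\in\mathbb R^d$ represent $T^jz$ with $|v_j|\le\delta$. The vector
$v_{j+1}-Tv_j$ is integral and has norm less than $1$. Hence $v_j=T^jv_0$ for
$0\le j<n$.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues, which are distinct. Choose a
left eigenvector $u_1$ for $\lambda_1$ with entries in $\Z[\lambda_1]$, and let
$u_1,\dots,u_d$ be its Galois conjugates. They form a basis of linear forms on
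$\mathbb C^d$. For $m\in\Z^d\setminus\{0\}$, the numbers $u_k(m)$ are thus the
conjugates of a non--zero algebraic integer, and
\begin{equation}\label{norm}
\prod_{k=1}^d|u_k(m)|\ge1 .
\end{equation}
Using the bounds on $v_0$ and $v_{n-1}$, the integer vector $m=Nv_0$ satisfies
\[
|u_k(m)|\le R_k:=C_1N\max\{1,|\lambda_k|\}^{-n},
\]
where $C_1$ depends only on $T$. Put $P:=\prod_kR_k=C_1^dN^de^{-nh(T)}$.

If $\lambda_1$ is real, cut $[-R_1,R_1]$ into $p$ equal intervals. If two of our
vectors have their $u_1$--values in the same interval, their difference makes
the product in~\eqref{norm} at most $2^dP/p$.

If $\lambda_1$ is not real, say $u_2=\bar u_1$, cut the square
$[-R_1,R_1]^2\subset\mathbb C$ into $p^2$ equal squares. The corresponding bound
is $2^{d+1}P/p^2$.

In either case choose the least $p$ for which the bound is below $1$.
By~\eqref{norm}, each piece then contains the $u_1$--value of at most one vector.
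Therefore
\[
\Gamma_T(\delta)\le C_2\max\{1,N^de^{-nh(T)}\}=C_2N^de^{-\Phi(n,N)} .
\]

\medskip\noindent\textbf{2) The general case.}
We use induction on $d$. If the characteristic polynomial is reducible, $T$ has a
proper non--zero rational invariant subspace. A basis of its integer points
extends to a basis of $\Z^d$. The change of basis preserves $L_N$ and alters
distances by bounded factors, so we may assume that
\[
T=\begin{pmatrix}T'&*\\0&T''\end{pmatrix}.
\]
Write $z=(z',z'')$. The component $z''$ evolves under $T''$, so it has at most
$\Gamma_{T''}(\delta)$ possible values. For fixed $z''$, the difference of two
admissible values of $z'$ is counted by $\Gamma_{T'}(2\delta)$. Thus
\[
\Gamma_T(\delta)\le\Gamma_{T'}(2\delta)\,\Gamma_{T''}(\delta).
\]
The dimensions and the profiles of $T'$ and $T''$ add up to those of $T$, which
completes the induction.\qed

\end{document}
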